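# Affine synthesis onto $L^p$ beyond the Bessel condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the generators and dilation sequences for which every $L^p$ function has an unconditionally convergent affine expansion with optimal coefficient bounds. For $1<p\le2$, randomly perturbed dilations $a_j$ with $\sum|\det a_j|^{-1}=\infty$ work for any generator in $L^1\cap L^p$ of integral one. Both restrictions are sharp. In dimensions $d\ge3$, one fixed sequence works for all such generators. In contrast, the dyadic affine system of a smooth, bounded probability density can fail to span $L^p$.

## 1. Introduction

Throughout, $1<p<\infty$, $1/p+1/q=1$, $L^p=L^p(\mathbb R^d)$ and $\langle f,g\rangle=\int fg$. We write $B_R$ for the closed ball of radius $R$ about $0$. A sequence $(a_j)_{j\ge1}$ in $GL_d(\mathbb R)$ is *expanding* if $\|a_j^{-1}\|\to0$. Put $D_j=|\det a_j|$ and
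$$\psi_{jk}(x)=D_j^{1/p}\psi(a_jx-k),\qquad P\psi=\sum_{k\in\mathbb Z^d}\psi(\cdot-k),$$
$$Sc=\sum_{j,k}c_{jk}\psi_{jk},\qquad \|c\|_{1,p}=\sum_j\Big(\sum_k|c_{jk}|^p\Big)^{1/p}.$$
A general translation lattice $b\mathbb Z^d$ reduces to this case: replace $\psi$ by $|\det b|\,\psi(b\,\cdot)$ and $a_j$ by $b^{-1}a_j$. Let
$$\mathcal G_p=\Big\{\psi\in L^1\cap L^p:\int\psi=1\Big\}.$$

### Previous results

Filippov and Oswald [FO] obtained representations $f=Sc$ for scalar dilations, without coefficient bounds. Bruna [B] settled the case $p=1$.

The main theorem of Bui and Laugesen [BL2, Theorems 1 and 2] assumes $\psi\in\mathcal G_p$ and $P|\psi|\in L^p_{\rm loc}$. It states that $S:\ell^1(\ell^p)\to L^p$ is bounded, and that every $f$ equals $Sc$ for some $c$ with $\|c\|_{1,p}\le\|f\|_p+\varepsilon$.

The best result I know is due to Terekhin [T2]. He proved surjectivity for every $\psi\in\mathcal G_p$ satisfying the weaker *Bessel condition*
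$$\Big\|\sum_k s_k\psi(\cdot-k)\Big\|_p\le C\|s\|_{\ell^p}.$$
This condition is equivalent to boundedness of $S$. In [T1] he also proved a conjecture of Bui and Laugesen on possibly nonintegrable Bessel generators in $L^2$. For symmetric spaces on $[0,1]$, see [AT].

Bui and Laugesen [BL2, §3] asked whether $\psi\in L^1\cap L^p$ alone makes $S$ bounded. We shall see that it does not even guarantee completeness, but that optimal synthesis is often possible when $S$ is unbounded.

### New results

Define
$$\|c\|_u=\sup_{\|g\|_q\le1}\sum_{j,k}|c_{jk}\langle\psi_{jk},g\rangle|=\sup_\theta\Big\|\sum_{j,k}\theta_{jk}c_{jk}\psi_{jk}\Big\|_p,$$
where $\theta$ is finitely supported and $|\theta_{jk}|\le1$. Consider a synthesis property and a testing condition.

**(S)** For all $f\in L^p$, $\varepsilon>0$ and $J\ge1$, there is an array $c$ supported in $j\ge J$ such that $\sum c_{jk}\psi_{jk}$ converges unconditionally to $f$ in $L^p$, and
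$$\|c\|_{1,p}\le\|f\|_p+\varepsilon,\qquad \|c\|_u\le\|f\|_p+\varepsilon.$$

**(T)** For every integer $R\ge1$ there is $M<\infty$ with the following property. Let $\Lambda_j=\mathbb Z^d\cap a_jB_R$. For every $J\ge1$ there are a finitely supported probability vector $(t_j)_{j\ge J}$ and sets $K_j\subset\Lambda_j$ such that
$$\sum_jt_j\frac{\#(\Lambda_j\setminus K_j)}{D_j}\le\frac1J,\tag{1}$$
$$\Big\|\sum_jt_j\sum_{k\in K_j}\theta_{jk}\,\psi(a_j\cdot-k)\Big\|_p\le M\quad\text{whenever }|\theta_{jk}|\le1.\tag{2}$$

**Theorem 1.** *For $\psi\in\mathcal G_p$ and any expanding sequence, (S) and (T) are equivalent. The implication (T)$\Rightarrow$(S) requires only that $\psi\in L^p$ and $D_j\psi(a_j\cdot)\to\delta_0$ as distributions.*

The Bessel condition gives (T), using a single scale and $K_j=\Lambda_j$. So Theorem 1 contains the surjectivity theorems of [BL2] and [T2] for $1<p<\infty$. It strengthens their conclusion by the bound on $\|c\|_u$, which does not depend on $\psi$. The constant $1$ in both bounds of (S) is optimal (see §2). The theorem also covers nonintegrable generators such as $\sin(\pi x)/(\pi x)$.

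Next we remove the Bessel hypothesis altogether. Consider dilations $a_j=\lambda_ju_j$, where $\lambda_j\ge1$ are scalars tending to infinity and $u_j\in GL_d(\mathbb R)$.

**Theorem 2.**

(a) *Let $p\le2$ and $\sum_j\lambda_j^{-d}=\infty$. Let the $u_j$ be independent, with a common bounded density of compact support in $GL_d(\mathbb R)$. Then for every $\psi\in\mathcal G_p$, (S) holds almost surely.*

(b) *If $d\ge3$, there is one sequence $a_j=\lambda_ju_j$, with $\|u_j^{\pm1}\|\le8$, for which (S) holds for all $p\le2$ and all $\psi\in\mathcal G_p$.*

(c) *For $p>2$, both statements hold for those $\psi\in\mathcal G_p$ with*
$$\sup_{0<r<1}r^{-d}\int_{B_r}P|\psi|<\infty.\tag{3}$$
*Almost every translate of any $\psi\in\mathcal G_p$ satisfies (3).*

(d) *Suppose that $p>2$ or $\sum_j\lambda_j^{-d}<\infty$. For each $L\ge1$ there is a nonnegative $\psi\in\mathcal G_p$ for which (S) fails whenever $\|u_j^{\pm1}\|\le L$ for all $j$.*

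For example, on the line (a) applies to $a_j=ju_j$ with $u_j$ uniform in $[1,1+\delta]$, for any $\delta>0$.

For sparse dilations even completeness can fail.

**Theorem 3.** *Let $\psi\in L^1\cap L^p$ with $P\psi\notin L^p_{\rm loc}$. There are integers $n_1<n_2<\cdots$ such that the closed span of $\{\psi(2^{n_j}x-k):j\ge1,\ k\in\mathbb Z^d\}$ has infinite codimension in $L^p$.*

Consequently, for nonnegative $\psi\in\mathcal G_p$ the following are equivalent:

- the Bui–Laugesen hypothesis $P\psi\in L^p_{\rm loc}$;
- (S) for every expanding sequence;
- completeness for every expanding sequence.

**Theorem 4.** *For every $p$ and $d$ there is a smooth probability density $\psi$ such that the closed span of the full dyadic system*
$$\{\psi(2^jx-k):j\in\mathbb Z,\ k\in\mathbb Z^d\}$$
*has infinite codimension in $L^p$. Moreover, $\psi$ and all its derivatives belong to $L^r$ for all $1<r\le\infty$.*

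The idea of averaging over scales comes from [BL1]. Weak convergence of quasi-interpolants is used in [AT]. I do not know whether Theorem 2(b) has an analogue for $d\le2$.

## 2. Proof of Theorem 1

The cells $Q_{jk}=a_j^{-1}(k+[0,1)^d)$ tile $\mathbb R^d$ and have volume $1/D_j$. Their diameters tend to zero. Hence
$$D_j^{-1}\sum_kh(a_j^{-1}k)\to\int h\tag{4}$$
for every compactly supported Riemann integrable $h$.

### (T) implies (S)

First let $f$ be continuous and supported in $B_R$. For each $J$ take $t_j$ and $K_j$ from (T), and define the finite array
$$c^J_{jk}=t_jD_j^{-1/p}f(a_j^{-1}k)\,\mathbf 1_{K_j}(k).$$
By (4) and (2),
$$\limsup_J\|c^J\|_{1,p}\le\|f\|_p,\qquad \|c^J\|_u\le M\|f\|_\infty.\tag{5}$$

For $g\in C_c^\infty$ we have
$$D_j\langle\psi(a_j\cdot-k),g\rangle=\int g(a_j^{-1}k+y)\,D_j\psi(a_jy)\,dy=g(a_j^{-1}k)+o(1).$$
The error is uniform in $k\in\Lambda_j$, because a convergent sequence of distributions converges uniformly on the compact family $\{g(x+\cdot):x\in B_R\}$. Together with (1) and (4), this gives
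$$\langle Sc^J,g\rangle\to\langle f,g\rangle,\qquad N_J(g):=\sum_{j,k}|c^J_{jk}\langle\psi_{jk},g\rangle|\to\int|fg|.$$
By (5), the left sides are uniformly Lipschitz in $g\in L^q$. Both limits therefore hold for every $g\in L^q$.

Let $\Omega$ be the unit ball of $L^q$, which is compact in the weak topology. The functions
$$g\mapsto|\langle Sc^J-f,g\rangle|+\big(N_J(g)-\|f\|_p\big)_+$$
are continuous on $\Omega$, are uniformly bounded, and tend to zero pointwise. By the Riesz representation theorem and dominated convergence, they tend to zero weakly in $C(\Omega)$. By Mazur's theorem, every tail of this sequence has a convex combination with supremum at most $\varepsilon$.

Start with a sufficiently late tail and form the same convex combination of the $c^J$. We obtain a finite array $c$, supported in arbitrarily large $j$, with
$$\|Sc-f\|_p\le\varepsilon,\qquad \max(\|c\|_{1,p},\|c\|_u)\le\|f\|_p+\varepsilon.\tag{6}$$
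By density, such arrays exist for all $f\in L^p$ and $\varepsilon>0$.

Now put $f_0=f$. Apply (6) to $f_m$ with tolerance $2^{-m-2}\varepsilon$ to obtain $c^{(m)}$, supported in $j\ge J$, and set $f_{m+1}=f_m-Sc^{(m)}$. The series $c=\sum_mc^{(m)}$ converges absolutely in both norms, and both norms of $c$ are at most $\|f\|_p+\varepsilon$.

If a finite set $F$ contains the support of $c'=\sum_{i\le m}c^{(i)}$, then
$$\|S(c\mathbf 1_F)-f\|_p\le\|c-c'\|_u+\|f_{m+1}\|_p.$$
The right side tends to zero as $m\to\infty$. This proves unconditional convergence.

### (S) implies (T)

Let $\psi\in\mathcal G_p$ and $f\in L^p$. Truncating the expansions in (S) gives finite arrays $c^J$, supported in $j\ge J$, that satisfy (6) with $\varepsilon=1/J$. Suppressing $J$, put
$$F_j=\sum_kc^J_{jk}D_j^{1/p}\mathbf 1_{Q_{jk}},\qquad \sigma=\sum_j\|F_j\|_p=\|c^J\|_{1,p}.$$

We claim that $\sum_jF_j\to f$ weakly as $J\to\infty$. Let $g\in C_c$ and $\eta=\psi-\mathbf 1_{[0,1)^d}$. Since $\int\eta=0$, Minkowski's inequality bounds the $\ell^q$ norm in $k$ of $\langle\psi_{jk}-D_j^{1/p}\mathbf 1_{Q_{jk}},g\rangle$ by
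$$\int|\eta(y)|\Big(D_j^{-1}\sum_k|g(a_j^{-1}(k+y))-g(a_j^{-1}k)|^q\Big)^{1/q}dy.$$
A fixed ball contains $O(D_j)$ points of any translate of $a_j^{-1}\mathbb Z^d$. So the bracket is uniformly bounded, and it tends to zero for each $y$. By dominated convergence the integral tends to zero. Hence $\langle Sc^J-\sum_jF_j,g\rangle\to0$. Since $\sigma$ is bounded, the claim follows.

In particular $\liminf\sigma\ge\|f\|_p$, so $\sigma\to\|f\|_p$. This also shows that the constant $1$ in the first bound of (S) cannot be lowered. For the second bound this is clear from $\|c\|_u\ge\|Sc\|_p$.

Now take $f=\mathbf 1_{B_R}$ and $v=|B_R|$. Set $t_j=\|F_j\|_p/\sigma$. When $t_j>0$, set $G_j=|F_j|/t_j$, so that $\|G_j\|_p=\sigma$. The function $\phi(x)=x^p-1-p(x-1)$ is nonnegative on $[0,\infty)$ and bounded away from zero on $[0,1/2]$. We have
$$\sum_jt_j\int_{B_R}\phi(G_j)\le\sigma^p-v-p\Big(\sum_j\int_{B_R}|F_j|-v\Big).$$
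By the claim, the upper limit of the right side is at most zero. Thus
$$\sum_jt_j\,|\{x\in B_R:G_j(x)<1/2\}|\to0.$$

Let $K_j$ consist of those $k\in\Lambda_j$ for which $G_j\ge1/2$ on $Q_{jk}$. The cells with $k\in\Lambda_j$ lie in $B_{R+o(1)}$, so the left side of (1) tends to zero. Passing to a subsequence gives (1). Finally, $t_j\le2D_j^{1/p}|c^J_{jk}|$ for $k\in K_j$. Hence (2) holds with $M=2(v^{1/p}+1)$. ∎

## 3. Proof of Theorem 2

The last assertion of (c) is the Lebesgue differentiation theorem for $P|\psi|\in L^1_{\rm loc}$.

Fix $R,L\ge1$. For $\lambda\ge1$ put
$$\Psi_\lambda=\sum_{|k|\le LR\lambda}|\psi(\cdot-k)|.$$
Constants below do not depend on $\lambda$. If $\|u^{\pm1}\|\le L$, then
$$\|\Psi_\lambda\|_1\le C\lambda^d,\qquad\|\Psi_\lambda(\lambda u\,\cdot)\|_p\le C\lambda^{d/q}.\tag{7}$$
When $\|u_j\|\le L$ and $K_j=\Lambda_j$, the sum in (2) is dominated pointwise by
$$W=\sum_jt_j\Psi_{\lambda_j}(a_j\cdot).$$
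To prove (S), it therefore suffices to bound $\|W\|_p$ uniformly for weights supported in arbitrarily large $j$.

**Lemma 5.** *Let $u$ be a random matrix with $\|u^{\pm1}\|\le L$. Suppose that, for unit vectors $e$, the vectors $ue$ have uniformly bounded densities. Let $\psi\in\mathcal G_p$, and assume $p\le2$ or (3). Then the functions $m_\lambda(x)=\mathbb E\,\Psi_\lambda(\lambda ux)$, $\lambda\ge1$, are bounded in $L^p$.*

*Proof.* The density assumption gives
$$m_\lambda(x)\le C(\lambda|x|)^{-d}\int_{B_{L\lambda|x|}}\Psi_\lambda.$$
By (7), this is at most $C|x|^{-d}$, which handles $|x|\ge1$.

Next, $\Psi_\lambda\le P|\psi|$, and $\int_{B_r}P|\psi|\le Cr^d$ for $r\ge1$. So $m_\lambda\le C$ on $1/\lambda\le|x|\le1$. Under (3), the same bound holds on $|x|\le1/\lambda$.

If instead $p\le2$, use Hölder's inequality in the form $\Psi_\lambda^p\le C\lambda^{d(p-1)}P(|\psi|^p)$. By Jensen's inequality,
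$$\int_{B_{1/\lambda}}m_\lambda^p\le C\lambda^{-d}\int_{B_L}\Psi_\lambda^p\le C\lambda^{d(p-2)}\le C.\qquad∎$$

### Random dilations: (a) and the corresponding part of (c)

The $u_j$ satisfy the hypothesis of Lemma 5, because $u_je$ is a column of $u_j$ after an orthogonal change of basis.

Given $J$, choose a finite set $I\subset[J,\infty)$ with $\sigma=\sum_{j\in I}\lambda_j^{-d}\ge1$. Put $t_j=\lambda_j^{-d}/\sigma$ for $j\in I$, and let $W_J$ be the resulting function $W$.

Rosenthal's inequality [R] says that independent nonnegative random variables satisfy
$$\mathbb E\Big(\sum Y_j\Big)^p\le C_p\Big[\Big(\sum\mathbb EY_j\Big)^p+\sum\mathbb EY_j^p\Big].$$
Apply it to $Y_j=t_j\Psi_{\lambda_j}(a_jx)$ and integrate in $x$. Lemma 5 and (7) give
$$\mathbb E\|W_J\|_p^p\le C\Big\|\sum_jt_jm_{\lambda_j}\Big\|_p^p+C\sum_jt_j^p\lambda_j^{d(p-1)}\le C+C\sigma^{1-p}\le C.$$
By Fatou's lemma, $\liminf_J\|W_J\|_p<\infty$ almost surely. Since there are countably many $R$, (T) holds almost surely.

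### A universal sequence: (b) and the rest of (c)

We use the spectral gap theorem of Margulis, Sullivan and Drinfeld (see [Lu]). For $d\ge3$ there are $\rho_1,\dots,\rho_m\in SO(d)$ such that $AF=\frac1m\sum_iF\circ\rho_i$ has norm $\vartheta<1$ on the mean-zero functions in $L^2(S^{d-1})$.

Let $A$ act on functions on $\mathbb R^d$, and let $\Pi$ denote averaging over all of $SO(d)$. In polar coordinates we see that $\|A^n-\Pi\|_{L^2\to L^2}\le\vartheta^n$. The norms on $L^1$ and $L^\infty$ are at most $2$. By interpolation,
$$\|A^n-\Pi\|_{L^p\to L^p}\le2\vartheta_p^n\quad\text{for some }\vartheta_p<1.$$

Let $z=\operatorname{diag}(2,1,\dots,1)$ and $u=o_0zo_1zo_2zo_3$, where the $o_i$ are independent Haar rotations. Then $\|u^{\pm1}\|\le8$.

For a unit vector $e$, the law of $ue$ is rotation invariant. Also, $\log|ue|$ is a sum of three independent copies of $\frac12\log(1+3\omega_1^2)$, with $\omega$ uniform on $S^{d-1}$. Since $d\ge3$, $\omega_1$ has bounded density. Each summand therefore has density at most $Cs^{-1/2}$ on $(0,\log2)$, and this density lies in $L^{3/2}$. By Young's inequality, the threefold convolution is bounded. As $1\le|ue|\le8$, Lemma 5 applies to $u$.

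With $ZF=F\circ z$ we have
$$\mathbb E\,F\circ u=\Pi Z\Pi Z\Pi Z\Pi F.$$
Replacing each $\Pi$ by $A^n$ gives the average of $F\circ v$ over a finite list $V_n$ of matrices with $\|v^{\pm1}\|\le8$. This replacement changes the operator by at most $C\vartheta_p^n$ in norm on $L^p$.

Let $(a_j)$ list the matrices $nv$, $v\in V_n$, successively for $n=1,2,\dots$. This sequence depends on neither $p$ nor $\psi$. Put equal weights on the $n$th block and take $F=\Psi_n(n\,\cdot)$. Then (7) gives
$$\|W\|_p\le\|m_n\|_p+C\vartheta_p^n\,n^{d/q}\le C.$$
So (T) holds.

### Sharpness: (d)

We partition the indices into finite sets $I_n$, $n\ge1$, and choose radii $r_n\ge1$ as follows.

- If $p>2$, let $I_n=\{j:2^{n-1}\le\lambda_j<2^n\}$ and $r_n=L2^n$.
- Otherwise, take consecutive nonempty blocks with $\sum_{j\in I_n}\lambda_j^{-d}\le C2^{-n}$, and let $r_n=L\max_{j\in I_n}\lambda_j$.

Let $E_n=\bigcup_{|k|\le2r_n}(k+B_{\delta_n})$, where $0<\delta_n<1/2$ is so small that $|E_n|\le1$. Put
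$$h_n=n^{-2}|E_n|^{-1/p},\qquad\psi=\gamma\sum_nh_n\mathbf 1_{E_n}.$$
The series converges in $L^1\cap L^p$. Choose $\gamma>0$ so that $\int\psi=1$.

Suppose (S) holds. By Theorem 1, so does (T). Take $R=1$ and put
$$\beta_j=\#K_j/D_j,\qquad X_j=\sum_{k\in K_j}\psi(a_j\cdot-k).$$
By (1) and (4), $\sum_jt_j\beta_j\to|B_1|$ as $J\to\infty$. We show that this sum tends to zero, a contradiction.

For $j\in I_n$ we have $K_j\subset B_{r_n}$. Hence
$$X_j(x)\ge\gamma h_nD_j\beta_j\quad\text{whenever }a_jx\in\bigcup_{|l|\le r_n}(l+B_{\delta_n}).\tag{8}$$

If $p>2$, then (8) applies for all $j\in I_n$ on the ball $B_{\delta_n/r_n}$. Its volume is comparable to $2^{-2nd}|E_n|$. So (2) gives
$$\sum_{j\in I_n}t_j\beta_j\le CMn^22^{-nd(1-2/p)}.$$
The right side is summable in $n$, so $\sum_{j\ge J}t_j\beta_j\to0$.

In the other case, the union in (8) has measure comparable to $|E_n|$. Thus $\beta_j\le Cn^2\lambda_j^{-d/q}\|X_j\|_p$ for $j\in I_n$. Since $X_j\ge0$, (2) gives $\sum_j\|t_jX_j\|_p^p\le M^p$. By Hölder's inequality,
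$$\sum_jt_j\beta_j\le CM\Big(\sum_nn^{2q}\sum_{j\in I_n,\ j\ge J}\lambda_j^{-d}\Big)^{1/q}\to0.\qquad∎$$

## 4. Proof of Theorem 3

We use $\hat f(\xi)=\int f(x)e^{-2\pi i\xi\cdot x}dx$. The *spectrum* of $f$ is the support of $\hat f$. Functions in $L^q$ with spectrum in a fixed compact set are bounded and continuous, and point evaluations are continuous on this subspace.

For a scalar $a>0$ and a finite measure or integrable function $\eta$, put
$$C_a^\eta v(x)=\int v(x+y/a)\,d\eta(y).$$
This convolution operator has norm at most $\|\eta\|_1$ on $L^q$ and does not enlarge spectra. For $\eta\in L^1$ and bounded continuous $v$,
$$a^d\langle v,\eta(a\cdot-k)\rangle=C_a^\eta v(k/a).\tag{9}$$

**Lemma 6.** *Let $H$ be a $\mathbb Z^d$-periodic trigonometric polynomial and let $\eta\in L^1$.*

(i) *If $v\in L^q$ has spectrum in $B_a$, then $\|H(a\cdot)v\|_q\le C_0\|H\|_{L^q(\mathbb T^d)}\|v\|_q$, with $C_0=C_0(d)$.*

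(ii) *On $L^q$ functions with spectrum in a fixed compact set, $C_a^\eta\to(\int\eta)I$ in operator norm as $a\to\infty$.*

(iii) *On the same space, if $H$ has mean zero and $a$ is fixed, then $C_a^{H(N\cdot)\eta}\to0$ in operator norm as $N\to\infty$.*

*Proof.* In (i) we may rescale to $a=1$. In each part, write $v=v*\varphi$, where $\varphi$ is a Schwartz function with $\hat\varphi=1$ near the compact set.

For (i), integrate $|v|^q\le\|\varphi\|_1^{q-1}|v|^q*|\varphi|$ against $|H|^q$, and use $\|\varphi\|_1\le\|P|\varphi|\|_\infty<\infty$.

In (ii), the norm of the difference is at most $\|C_a^\eta\varphi-(\int\eta)\varphi\|_1$, which tends to zero.

In (iii), the norm is at most $\|C_a^{H(N\cdot)\eta}\varphi\|_1$. This function tends to zero pointwise by the Riemann–Lebesgue lemma, and it is dominated by $\|H\|_\infty C_a^{|\eta|}|\varphi|\in L^1$. ∎

Assume now that $P\psi\notin L^p(\mathbb T^d)$. The functional
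$$H\mapsto\int_{\mathbb R^d} H\psi=\int_{\mathbb T^d}H\,P\psi$$
is unbounded in the $L^q(\mathbb T^d)$ norm on mean-zero trigonometric polynomials. Otherwise, Hahn–Banach would give an $L^p$ function with the same nonconstant Fourier coefficients as $P\psi$. So we can choose mean-zero trigonometric polynomials $H_l$, $l\ge1$, with
$$\int H_l\psi=1,\qquad C_0(1+\|\psi\|_1)\|H_l\|_{L^q(\mathbb T^d)}\le2^{-l-2}.\tag{10}$$

We choose increasing powers of two $a_l$ inductively. Put
$$\Sigma_1=B_1,\qquad\Sigma_{l+1}=\Sigma_l+a_l(\{0\}\cup\operatorname{spec}H_l),$$
and require $\Sigma_l\subset B_{a_l/4}$. Let $\mathcal X_l$ be the space of $L^q$ functions with spectrum in $\Sigma_l$.

For $i<l$, the set $\Sigma_l$ is a finite disjoint union of translates $\Sigma_i+a_im$, with $m\in\mathbb Z^d$. Smooth frequency cutoffs therefore decompose each $v\in\mathcal X_l$ as
$$v=\sum_me^{2\pi\mathrm i a_im\cdot x}v^{(m)},\qquad v^{(m)}\in\mathcal X_i.$$
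The map $\Phi_{il}v=\sum_mv^{(m)}$ is bounded from $\mathcal X_l$ to $\mathcal X_i$, and $\Phi_{il}v=v$ on $a_i^{-1}\mathbb Z^d$. Set $\Phi_{ll}=I$. Neither $\mathcal X_l$ nor $\Phi_{il}$ depends on $a_l$.

Define $T_{il}:\mathcal X_l\to\mathcal X_i$ by
$$T_{il}v=\begin{cases}C_{a_i}^\psi\big(H_l(a_l\cdot)v\big),&l<i,\\[2pt] \Phi_{il}\,C_{a_i}^{H_l(a_l\cdot/a_i)\psi}\,v,&l\ge i.\end{cases}$$
By (9) and periodicity, in both cases
$$a_i^d\langle H_l(a_l\cdot)v,\psi(a_i\cdot-k)\rangle=(T_{il}v)(k/a_i).\tag{11}$$

For $l<i$, Lemma 6(i) and (10) give $\|T_{il}\|\le2^{-l-2}$. By Lemma 6(ii) and (iii), we can choose $a_l$ so large that
$$\|T_{ll}-I\|\le2^{-l-2},\qquad\|T_{il}\|\le2^{-l-2}\quad\text{for all }i<l.$$
Then $T=(T_{il})$ satisfies $\|T-I\|\le1/4$ on the $\ell^\infty$-sum of the $\mathcal X_l$. In particular, $T$ is invertible.

Given $g_0\in\mathcal X_1$, let $(v_l)$ be the bounded solution of $\sum_lT_{il}v_l=-C_{a_i}^\psi g_0$, $i\ge1$. Put
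$$g=g_0+\sum_lH_l(a_l\cdot)v_l.$$
This series converges in $L^q$, by Lemma 6(i) and (10). By (9) and (11), $g$ annihilates every $\psi(a_i\cdot-k)$.

The $l$th summand has spectrum in $|\xi|\ge3a_l/4\ge3$, so $\hat g=\hat g_0$ on $|\xi|<3$. Thus the linear map $g_0\mapsto g$ is injective, and the annihilator is infinite-dimensional. ∎

## 5. Proof of Theorem 4

It suffices to treat $d=1$. In higher dimensions, use $\psi^{\otimes d}$ and the annihilators $g(x_1)h(x_2,\dots,x_d)$.

We construct $\psi=\psi_0+\psi_1$ so that the dyadic dilates of $\psi_1$ have disjoint spectra. This lets us cancel the pairings with $\psi_0$ separately at each scale.

### Frequencies

Put $N_l=2^{l^2}+2^{l^2-l}$. Then
$$\sum_{i<l}N_i\le2^{l^2-2l+3}.\tag{12}$$
For $l\ge6$, let $I_l$ be the closed interval with centre $N_l$ and radius $2^{l^2-l-2}$. The intervals
$$2^{-l^2}I_l=\big[1+\tfrac342^{-l},\,1+\tfrac542^{-l}\big]$$
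are disjoint and lie in $(1,3/2)$. Put $E=\bigcup_{l\ge6}\pm I_l$. Then the sets $2^jE$, $j\in\mathbb Z$, are pairwise disjoint and miss $[3/2,7/4]$.

### Riesz products

Fix an even integer $s\ge q$. Since $\|1+t\cos2\pi y\|_{L^s(\mathbb T)}=1+O(t^2)$, we can fix $t\in(0,1)$ with
$$\mu:=\|1+t\cos2\pi y\|_{L^s(\mathbb T)}<\nu:=1+t/2.$$
For $n\ge n_0$, where $n_0\ge3$ will be chosen large, set
$$R_n(y)=\prod_{n^2<l\le n^2+n}(1+\cos2\pi N_ly),\qquad H_n(y)=\prod_{n^2<l\le n^2+n}(1+t\cos2\pi N_ly)-1.$$

For large $n_0$, (12) gives $N_l>s\sum_{i<l}N_i$ for every $l$ used. So, for trigonometric polynomials $P_l$ of degree at most $s$, the mean of $\prod_lP_l(N_ly)$ is the product of their means. Hence $\int_{\mathbb T}R_n=1$, $\int_{\mathbb T}H_n=0$, and
$$\|H_n\|_{L^q(\mathbb T)}\le2\mu^n,\qquad\int_{\mathbb T}H_n(R_{n'}-1)=\begin{cases}\nu^n-1,&n'=n,\\0,&n'\ne n.\end{cases}\tag{13}$$
Also by (12), the closed $1$-neighbourhood of the spectrum of $H_n$, or of $R_n-1$, lies in $\bigcup_{n^2<l\le n^2+n}\pm I_l$.

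### The generator

Choose an even Schwartz function $\kappa\ge0$ with $\int\kappa=1$, such that $\hat\kappa$ is supported in $[-1,1]$ and positive on $(-1,1)$. For example, take $\hat\kappa$ to be a normalized self-convolution of an even bump. Choose an even Schwartz function $w$ with $\hat w\hat\kappa=1$ on $[-1/2,1/2]$.

Put $r_n=2^{n^5}$, $\kappa_n=r_n^{-1}\kappa(\cdot/r_n)$ and $w_n=r_n^{-1}w(\cdot/r_n)$. Define
$$\psi=\sum_{n\ge n_0}n^{-2}\kappa_nR_n,\qquad\psi_0=\sum_{n\ge n_0}n^{-2}\kappa_n,\qquad\psi_1=\sum_{n\ge n_0}n^{-2}\kappa_n(R_n-1).$$
Each $\kappa_nR_n$ is nonnegative with integral $1$. So $\psi$ is a positive multiple of a probability density.

By Bernstein's inequality, the $m$th derivative of $\kappa_nR_n$ has $L^r$ norm at most $2^{C_mn^4}r_n^{-(1-1/r)}$. This is summable in $n$ for $1<r\le\infty$, which gives the asserted regularity. All three series converge in $L^1\cap L^p$, and each term of $\psi_1$ has compact spectrum in $E$.

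By (13),
$$\widehat{H_n\psi_1}=\gamma_n^{-1}\hat\kappa_n\quad\text{on }[-1/2,1/2],\qquad\text{where }\gamma_n=\frac{n^2}{\nu^n-1}.\tag{14}$$

For $m\ge2$, let $n(m)$ be the largest $n>n_0$ with $n^5+2\le m$. If there is none, let $n(m)=n_0$. Define the even measure
$$\sigma_m=\begin{cases}w_{n(m)}*\psi_0,&n(m)>n_0,\\[2pt] n_0^{-2}\delta_0+w_{n_0}*\sum_{n>n_0}n^{-2}\kappa_n,&n(m)=n_0.\end{cases}$$
Its total variation is at most $1+\|w\|_1$. By the choice of $w$,
$$\hat\sigma_m\,\hat\kappa_{n(m)}=\hat\psi_0\quad\text{on }|\xi|\le2^{1-m}.\tag{15}$$

### A contraction

Choose a smooth $\chi$ supported in $1/2\le|\xi|\le2$, with $\sum_{i\in\mathbb Z}\chi(2^{-i}\xi)=1$ for $\xi\ne0$. Let $\Delta_i$ be the Fourier multiplier $\chi(2^{-i}\xi)$, and let
$$Y=\Big\{g\in L^q:\|g\|_Y=\sum_i\|\Delta_ig\|_q<\infty\Big\}.$$
Since $1<q<\infty$, we have $g=\sum_i\Delta_ig$ in $L^q$. Thus $Y$ is a Banach space continuously embedded in $L^q$.

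For $j\in\mathbb Z$ and $m\ge2$, with $n=n(m)$, define
$$U_{jm}g=\gamma_n\,H_n(2^j\cdot)\;C_{2^j}^{\sigma_m}\Delta_{j-m}g.$$
The last factor has spectrum in $|\xi|\le2^{j-1}$. So $U_{jm}g$ has spectrum in
$$2^j\bigcup_{n^2<l\le n^2+n}\pm I_l\subset2^jE.$$
At most $2n$ of the functions $\Delta_iU_{jm}g$ are therefore nonzero. Lemma 6(i) and (13) give
$$\|U_{jm}g\|_Y\le Cn^3(\mu/\nu)^n\|\Delta_{j-m}g\|_q,$$
with $C$ independent of $n_0$.

At most $(n+1)^5$ values of $m$ have $n(m)=n$. Hence $Ug=\sum_{j,m}U_{jm}g$ converges absolutely in $Y$, and
$$\|U\|_{Y\to Y}\le C\sum_{n\ge n_0}n^8(\mu/\nu)^n.$$
Fix $n_0$ so large that this is less than $1$.

### The annihilators

We claim that for all $g\in Y$ and $j,k\in\mathbb Z$,
$$\langle Ug,\psi_1(2^j\cdot-k)\rangle=\langle g,\psi_0(2^j\cdot-k)\rangle.\tag{16}$$
The terms $U_{j'm}g$ with $j'\ne j$ contribute nothing, because the symmetric sets $2^{j'}E$ and $2^jE$ are disjoint. For the remaining terms, use (9) and the periodicity of $H_n$, then (14) and (15):
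$$\begin{aligned}2^j\langle U_{jm}g,\psi_1(2^j\cdot-k)\rangle&=\gamma_n\big(C_{2^j}^{H_n\psi_1}C_{2^j}^{\sigma_m}\Delta_{j-m}g\big)(2^{-j}k)\\&=\big(C_{2^j}^{\psi_0}\Delta_{j-m}g\big)(2^{-j}k)\\&=2^j\langle\Delta_{j-m}g,\psi_0(2^j\cdot-k)\rangle.\end{aligned}$$
For $m\le1$ the last pairing vanishes, since the two spectra lie in $|\xi|\ge2^{j-2}$ and $|\xi|\le2^j/r_{n_0}$ respectively. Summing over $m\ge2$ proves (16).

Finally, let $g_0$ be any Schwartz function with spectrum in $[3/2,7/4]$. It belongs to $Y$ and annihilates every $\psi_1(2^j\cdot-k)$. Put $g=(I+U)^{-1}g_0$. By (16),
$$\langle g,\psi(2^j\cdot-k)\rangle=\langle g+Ug,\psi_1(2^j\cdot-k)\rangle=\langle g_0,\psi_1(2^j\cdot-k)\rangle=0$$
for all $j,k\in\mathbb Z$. The map $g_0\mapsto g$ is injective, so the annihilator in $L^q$ is infinite-dimensional. Normalizing $\psi$ completes the proof. ∎
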